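\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\mV}{{\mathbb V}}
\newcommand{\mW}{{\mathbb W}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\son}{\mathfrak{so}(n)}

\begin{document}
\title{An elementary proof of the universal mass formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herzlich proved that the contribution at infinity of any Weitzenb\"ock formula on an asymptotically flat manifold, summed over an orthonormal basis of constant sections, is an explicit multiple of the mass. We give a short proof of this theorem, based on a rotation of angle $\pi$. The argument is the same in all dimensions $n\geq 3$, and it uses neither highest weights nor Witten's spinor computation. It yields a pointwise formula, valid for every representation and every equivariant choice of coefficients.
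\end{abstract}

\maketitle

\section*{Introduction}

The mass of an asymptotically flat manifold is nonnegative when the scalar curvature is. This was established by Schoen and Yau in low dimensions \cite{SY} and by Witten for spin manifolds \cite{witten}. In Witten's argument, the mass is the term left at infinity when the Lichnerowicz formula is integrated. Herzlich \cite{herzlich} discovered that nothing here is specific to spinors: once a trace is taken, every Weitzenb\"ock formula on an irreducible natural bundle leaves a multiple of the mass at infinity, with a factor given by conformal weights. His universal positive mass theorems rest on this result, which we shall call the \emph{universal mass formula}.

The purpose of this paper is to prove the formula by elementary linear algebra. To leading order, the boundary integrand is linear in the first derivatives of the metric. These are symmetric matrices, so that their eigendirections may be treated one at a time. The contribution of one direction is determined up to a constant by a half-turn of $\RM^n$, and the constant is found by taking a trace.

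\section{Mass and the boundary terms of Weitzenb\"ock formulas}\label{sec:mass}

Manifolds are smooth and oriented, have dimension $n\geq 3$, and have a single end.

\begin{defi}
A complete Riemannian manifold $(M,g)$ is \emph{asymptotically flat of order $\tau>0$} if, outside a compact set, it admits a chart onto the exterior of a ball of $\RM^n$ in which
$$ g-g_0=O(r^{-\tau}),\qquad \partial g=O(r^{-\tau-1}),\qquad \partial^2 g=O(r^{-\tau-2}). $$
Here $g_0$ is the Euclidean metric and $r$ the Euclidean radius.
\end{defi}

\begin{defi}
Suppose moreover that $\tau>\frac{n-2}{2}$ and that $\Scal$ is integrable. The \emph{mass} is
\begin{equation}\label{eq:mass}
m(g)=\lim_{r\to\infty}\int_{S_r}(\diver_0 g-d\tr_0 g)(\nu)\,d\!\vol_{S_r},
\end{equation}
where $\diver_0 g-d\tr_0 g=\sum_{i,k}(\partial_i g_{ik}-\partial_k g_{ii})\,dx^k$, and where $\nu$ and $d\!\vol_{S_r}$ are the Euclidean outer unit normal and volume element of the coordinate sphere $S_r$.
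\end{defi}

Under these assumptions the limit exists and does not depend on the chart \cite{bartnik}. With this normalization, Witten's boundary term for a spinor of unit length at infinity is $\frac14 m(g)$. Bartnik \cite{bartnik} obtained the mass in a similar way from $1$-forms, and Jammes \cite{jammes} from forms of middle degree. Weitzenb\"ock formulas exist on many other bundles \cite{homma,SW}, and the main theorem of Herzlich \cite[Theorem 3.1]{herzlich} covers all of them.

The only earlier proof of that theorem known to us is the original one. It views the traced boundary integrand as an equivariant map from $\RM^n\otimes\son$ to $\RM^n$. When $n\neq4$, the highest weight decomposition of $\RM^n\otimes\son$ shows that this map is a multiple of a fixed projection. The multiple is computed with the conformal weight operator. The projection is then normalized against the mass by working out the spinor case and appealing to Witten's formula. When $n=4$ the projection is no longer unique, and a further argument is required, involving the Hodge star and the decomposition of $\RM^4\otimes\operatorname{Sym}^2\RM^4$.

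We retain from \cite{herzlich} the idea that the trace is rotation invariant, and the role of the conformal weight operator. The symmetry of $g$, which settles the four-dimensional case there, is used here from the start. The two decompositions, the spinor computation and the distinction between dimensions are then all replaced by Lemma \ref{lem:halfturn}. The device in its proof, changing the signs of two coordinates to show that a component of an invariant tensor vanishes, is an old one in the study of isotropic tensors, see \cite{jeffreys}.

Section \ref{sec:setting} fixes the notation and recalls the expansion of the connection form. The theorem is stated in Section \ref{sec:main}, and its proof is completed in Section \ref{sec:computation}. Section \ref{sec:appli}, on which the proof does not depend, derives some consequences.

\section{General setting}\label{sec:setting}

Let $(M,g)$ be an asymptotically flat manifold whose mass is defined. Let $G$ be $\SO(n)$, or $\Spin(n)$ if $M$ is spin, and let $E$ be the bundle associated with a finite-dimensional orthogonal or unitary representation $(\mV,\rho)$ of $G$. The induced representation of $\son$ is also written $\rho$. Traces and dimensions are taken over the ground field of $\mV$, and Hermitian products are linear in the second variable. We denote by $(e_i)$ the standard basis of $\RM^n$, we identify vectors with covectors, and we let $x\wedge y\in\son$ be the map $z\mapsto\langle x,z\rangle y-\langle y,z\rangle x$.

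Following \cite[\S 3.1]{SW}, we describe an endomorphism $A$ of $\RM^n\otimes\mV$ by its \emph{blocks}. These are the endomorphisms $A_{x,y}$ of $\mV$, bilinear in $x,y\in\RM^n$, such that
$$ \langle\sigma,A_{x,y}\,\sigma'\rangle=\langle x\otimes\sigma,A(y\otimes\sigma')\rangle_0 ,$$
where $\langle\cdot,\cdot\rangle_0$ is the product metric of $\RM^n\otimes\mV$. The endomorphism $A$ is equivariant exactly when
\begin{equation}\label{eq:equiv}
A_{\gamma x,\gamma y}=\rho(\gamma)\,A_{x,y}\,\rho(\gamma)^{-1}\qquad\text{for all }\gamma\in G .
\end{equation}
The \emph{conformal weight operator} of Gauduchon \cite{gauduchon} is given by
$$ B(y\otimes\sigma)=\sum_i e_i\otimes\rho(e_i\wedge y)\sigma,\qquad\text{that is,}\qquad B_{x,y}=\rho(x\wedge y). $$
It is equivariant, because $\gamma x\wedge\gamma y=\gamma\,(x\wedge y)\,\gamma^{-1}$.

The case considered in \cite{herzlich} is the following. The representation $\mV$ is irreducible, $\RM^n\otimes\mV$ is the orthogonal sum of irreducible representations $(\mW_j,\lambda_j)$, $1\leq j\leq N$, with projections $\Pi_j$, and $A=\sum a_j\Pi_j$ for some $\mathbf a=(a_j)\in\RM^N$. Setting $P_j=\Pi_j\circ\nabla$, one says that $\mathbf a$ defines a \emph{Weitzenb\"ock formula} when
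\begin{equation}\label{eq:weitz}
\mathcal R=\sum_j a_j\,P_j^*P_j=\nabla^*A\nabla
\end{equation}
has order zero. The \emph{conformal weight} $w(\lambda_j,\rho)$ is the scalar by which $B$ acts on $\mW_j$, so that
\begin{equation}\label{eq:weights}
B=\sum_j w(\lambda_j,\rho)\,\Pi_j .
\end{equation}
Let us recall why there is such a scalar \cite{CGH,gauduchon}. The Casimir operator $C_\rho=-\sum_{i<k}\rho(e_i\wedge e_k)^2$ is self-adjoint and equivariant, hence is a real number $c(\rho)$ when $\rho$ is irreducible. Expanding the squares shows that the Casimir operator of $\RM^n\otimes\mV$ is $(n-1)+c(\rho)+2B$. Thus $2w(\lambda_j,\rho)=c(\lambda_j)-c(\rho)-(n-1)$.

We return to an arbitrary $\mV$. In a positively oriented chart at infinity, we regard $g$ as a symmetric matrix and use the $g$-orthonormal frame $\varepsilon_i=He_i$, where $H=g^{-1/2}$, as in \cite{BG,herzlich}. This frame trivializes $E$ near infinity. (In the spin case one takes a lift of it, which exists since the exterior of a ball is simply connected.) Each $\sigma_0\in\mV$ thus defines a \emph{constant section}, and
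$$ \nabla\sigma_0=\rho(\omega)\sigma_0=\sum_i e_i\otimes\rho(\omega_i)\sigma_0, $$
where $\omega_i=\omega(\varepsilon_i)\in\son$ is defined by $\langle\omega_ie_k,e_l\rangle=g(\nabla_{\varepsilon_i}\varepsilon_k,\varepsilon_l)$.

We shall write $U\simeq U'$ when $U-U'=O(|g-g_0|\,|\partial g|)$. The next expansion is classical, see for instance \cite{AD,bartnik,LP}, and we include its proof.

\begin{lemm}\label{lem:connection}
One has $\ \omega_i\simeq\frac12\sum_k e_k\wedge(\partial_kg)e_i$.
\end{lemm}

\begin{proof}
The map $g\mapsto g^{-1/2}$ is smooth near the identity matrix, where its differential is multiplication by $-\frac12$. Hence $H=I+O(|g-g_0|)$ and $\partial_iH\simeq-\frac12\partial_ig$. The Christoffel symbols satisfy $\Gamma_{ik}^l\simeq\frac12(\partial_ig_{kl}+\partial_kg_{il}-\partial_lg_{ik})$, so that
$$ \langle\omega_ie_k,e_l\rangle\simeq\partial_iH_{lk}+\Gamma_{ik}^l\simeq\tfrac12(\partial_kg_{il}-\partial_lg_{ik}). $$
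This is the stated formula, written in components.
\end{proof}

\section{Main statement}\label{sec:main}

Let $A$ be an equivariant endomorphism of $\RM^n\otimes\mV$ and $(\sigma_0^\kappa)$ any orthonormal basis of $\mV$. The traced boundary integrand is the $1$-form $\beta$ defined near infinity by
\begin{equation}\label{eq:beta}
\beta(x)=-\sum_{\kappa}\langle x\otimes\sigma_0^\kappa,A(\rho(\omega)\sigma_0^\kappa)\rangle_0
=-\sum_i\tr\big(A_{x,e_i}\,\rho(\omega_i)\big).
\end{equation}

\begin{theo}\label{theo:main}
Let $(M,g)$, $(\mV,\rho)$ and $A$ be as above, and set $\mu=-\dfrac{\tr(AB)}{2n(n-1)}$. Then
\begin{equation}\label{eq:pointwise}
\beta\simeq\mu\,(\diver_0g-d\tr_0g),
\end{equation}
and consequently
\begin{equation}\label{eq:main}
-\lim_{r\to\infty}\int_{S_r}\sum_{\kappa=1}^{\dim\mV}
\langle\nu\otimes\sigma_0^\kappa,A(\rho(\omega)\sigma_0^\kappa)\rangle_0\,d\!\vol_{S_r}=\mu\,m(g).
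\end{equation}
If $\mV$ is irreducible and $A=\sum a_j\Pi_j$, the constant is
\begin{equation}\label{eq:mu}
\mu=\mu(\mathbf a)=-\sum_{j=1}^N a_j\,\frac{(\dim\mW_j)\,w(\lambda_j,\rho)}{2n(n-1)}.
\end{equation}
\end{theo}

Theorem 3.1 of \cite{herzlich} consists of \eqref{eq:main} and \eqref{eq:mu} for those $\mathbf a$ which define a Weitzenb\"ock formula.

Only \eqref{eq:pointwise} needs an argument. Indeed, the error in \eqref{eq:pointwise} is $O(r^{-2\tau-1})$. Its integral over $S_r$ is $O(r^{n-2-2\tau})$, which tends to zero, so that \eqref{eq:main} follows from the definition \eqref{eq:mass}. (For the same reason, one may use in \eqref{eq:main} the normal and volume element of $g$ instead of the Euclidean ones.) As for \eqref{eq:mu}, it is obtained by taking the trace of $AB=\sum a_j\,w(\lambda_j,\rho)\,\Pi_j$, see \eqref{eq:weights}.

\section{Computation for a single direction}\label{sec:computation}

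\begin{lemm}\label{lem:halfturn}
For every unit vector $v$ and all $x,y$ in $\RM^n$,
$$ \tr(A_{x,v}B_{v,y})=\frac{\tr(AB)}{n(n-1)}\,\big(\langle x,y\rangle-\langle x,v\rangle\langle v,y\rangle\big). $$
\end{lemm}

\begin{proof}
Call the left-hand side $t(x,v,y)$. It is linear in $x$ and in $y$, it is even in $v$, and it vanishes for $y=v$ since $v\wedge v=0$. By \eqref{eq:equiv}, it is unchanged when the same rotation is applied to $x$, $v$ and $y$.

Let $y$ be a unit vector orthogonal to $v$. As $n\geq3$, rotations act transitively on orthonormal pairs, so that $t(y,v,y)$ is a constant $t_0$. If $x$ is orthogonal to $y$, choose a $2$-plane in $y^\perp$ containing $x$ and $v$. The rotation of angle $\pi$ in this plane fixes $y$, whence
$$ t(x,v,y)=t(-x,-v,y)=-t(x,v,y), $$
and $t(x,v,y)=0$. By linearity, we obtain for all $x$ and $y$
$$ t(x,v,y)=t_0\,\big(\langle x,y\rangle-\langle x,v\rangle\langle v,y\rangle\big). $$
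Finally, multiplication by blocks gives $\tr(AB)=\sum_{i,k}t(e_k,e_i,e_k)=n(n-1)\,t_0$.
\end{proof}

\subsection*{End of the proof of Theorem \ref{theo:main}}
Fix a point near infinity. By \eqref{eq:beta} and Lemma \ref{lem:connection},
$$ \beta(x)\simeq\frac12\sum_k\sum_i\tr\big(A_{x,e_i}\,B_{(\partial_kg)e_i,\,e_k}\big). $$
For fixed $k$, the sum over $i$ is the trace of a bilinear form on $\RM^n$, and may be computed in any orthonormal basis. Take one that diagonalizes the symmetric matrix $\partial_kg$, say $(\partial_kg)v_i=s_iv_i$. The constant in Lemma \ref{lem:halfturn} being $-2\mu$, this sum is
\begin{align*}
\sum_i s_i\tr(A_{x,v_i}B_{v_i,e_k})
&=2\mu\sum_i s_i\big(\langle x,v_i\rangle\langle v_i,e_k\rangle-\langle x,e_k\rangle\big)\\
&=2\mu\,\big(\langle x,(\partial_kg)e_k\rangle-\langle x,e_k\rangle\,\partial_k\tr_0g\big).
\end{align*}
Summing over $k$ gives $\beta(x)\simeq\mu\,(\diver_0g-d\tr_0g)(x)$, which is \eqref{eq:pointwise}.\qed

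\medskip

One sees why dimension $4$ needs no special care. In that dimension the invariant tensor $\tr(A_{x,u}B_{v,y})$ may contain a multiple of $\det(x,u,v,y)$, but we only ever evaluate it with $u=v$.

\section{Examples of applications}\label{sec:appli}

In this section $\mV$ is irreducible and $\mathbf a$ defines a Weitzenb\"ock formula. Since $\mathcal R=-\sum_{k,i}A_{e_k,e_i}\nabla^2_{\varepsilon_k,\varepsilon_i}$, this means that $A_{x,y}$ is skew-symmetric in $x$ and $y$. The operator $\mathcal R$ is then linear in the curvature of $g$, and is $O(r^{-\tau-2})$.

\subsection{The trace of the curvature term}
The pointwise formula gives a local meaning to the constant:
\begin{equation}\label{eq:scal}
\tr\mathcal R=\mu(\mathbf a)\,\Scal .
\end{equation}
Indeed, the proof of \eqref{eq:pointwise} applies in any chart where $g$ is close to $g_0$. In normal coordinates centred at a point $p$, the error is $O(r^3)$ as $r\to0$, and $\omega$ vanishes at $p$. Applying $\mathcal R$ to the constant sections of this chart, we find at $p$
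$$ \tr\mathcal R=\sum_k\partial_k\big(\beta(e_k)\big)
=\mu(\mathbf a)\sum_{i,k}(\partial_k\partial_ig_{ik}-\partial_k\partial_kg_{ii})=\mu(\mathbf a)\,\Scal . $$

\subsection{The integrated formula}
For the reader's convenience, we show how \eqref{eq:main} is used with sections that are only asymptotically constant. The treatment of the non-constant part is that of \cite[Lemma 2.1]{herzlich}.

\begin{coro}\label{cor:integrated}
Let $\sigma^\kappa$, $1\leq\kappa\leq\dim\mV$, be smooth sections of $E$ with $\sigma^\kappa-\sigma_0^\kappa=O(r^{-q})$ and $\nabla\sigma^\kappa=O(r^{-q-1})$, where $q>\frac{n-2}{2}$. Then
$$ \mu(\mathbf a)\,m(g)=\int_M\sum_\kappa\Big(\langle\sigma^\kappa,\mathcal R\sigma^\kappa\rangle-\sum_ja_j\,|P_j\sigma^\kappa|^2\Big), $$
and the integral converges absolutely.
\end{coro}

\begin{proof}
We may assume that $q\leq\tau$. By \eqref{eq:scal}, the integrand is $\mu(\mathbf a)\Scal+O(r^{-2q-2})$, hence is integrable. By \eqref{eq:weitz} and Green's formula, its integral over the domain bounded by $S_r$ is $-\sum_\kappa\int_{S_r}\langle\nu\otimes\sigma^\kappa,A\nabla\sigma^\kappa\rangle$, where the normal and the measure are those of $g$.

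Drop the index $\kappa$ and write $\sigma=\sigma_0+\sigma_1$, so that $\partial\sigma_1=O(r^{-q-1})$. Up to an error $O(r^{-2q-1})$, which does not affect the limit, we may pass to the Euclidean normal and measure and replace the boundary integrand by
$$ \langle\nu\otimes\sigma_0,A(\rho(\omega)\sigma_0)\rangle_0+\sum_{k,i}\nu_k\,\partial_i\theta_{ki},
\qquad\theta_{ki}=\langle\sigma_0,A_{e_k,e_i}\sigma_1\rangle. $$
Since $\theta$ is a $2$-form, the integral of the second term is $\pm\int_{S_r}d{*\theta}=0$. It remains to apply \eqref{eq:main}.
\end{proof}

\subsection{The universal Weitzenb\"ock formula}
The blocks $B_{x,y}$ are skew-symmetric in $x$ and $y$, so that one may take $A=B$ \cite{gauduchon}. Then $\tr B^2=-\sum_{i,k}\tr\rho(e_i\wedge e_k)^2=2\,c(\rho)\dim\mV$, and Corollary \ref{cor:integrated} reads
$$ \frac{c(\rho)\dim\mV}{n(n-1)}\,m(g)
=\int_M\sum_\kappa\Big(\sum_jw(\lambda_j,\rho)\,|P_j\sigma^\kappa|^2-\langle\sigma^\kappa,\mathcal R\sigma^\kappa\rangle\Big). $$
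Suppose that $\rho$ is nontrivial, that $\mathcal R\leq0$, and that $P_j\sigma^\kappa=0$ whenever $w(\lambda_j,\rho)<0$. Then $m(g)\geq0$, which is the universal positive mass theorem of \cite[Theorem 5.1]{herzlich}.

For spinors, $\rho(e_i\wedge e_k)$ is Clifford multiplication by $\frac12e_ie_k$ when $i\neq k$, so that $c(\rho)=\frac{n(n-1)}{8}$. The Lichnerowicz formula corresponds to $A=-2B$, and Theorem \ref{theo:main} gives $\mu=\frac14\dim\mV$. Witten's factor $\frac14$, which was an ingredient of the original proof, is thus recovered as a special case.

\end{document}
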